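# A Single Disentangling Phase for All Positive Rényi Indices in Monitored Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a monitored random circuit the zeroth Rényi entropy has a percolation transition at measurement rate $p=1/2$, while the von Neumann entropy is observed to disentangle at a lower rate. We determine what happens at the intermediate indices $0<n<1$ for the one-dimensional Haar circuit, at any finite local dimension and with Born-rule outcomes. We define the disentangling phase by the decay of a von Neumann mutual information. Throughout this phase we prove that the mean Schmidt weight beyond rank $D$ is $\exp[-\Theta(\ln^2D)]$. Every Rényi entropy with $n>0$ therefore obeys an area law. The phase is open and extends below $p=1/2$, and in that part of it $S_n=\Theta(1/n)$ as $n\to0$. The percolation transition thus belongs to the single index $n=0$.

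## I. Introduction

Frequent measurements keep a chaotic spin chain weakly entangled. How weak the entanglement is can depend on how it is quantified. The von Neumann entropy $S_1$ sees the bulk of the Schmidt weights, the Hartley entropy $S_0$ counts all of them, and the Rényi entropies $S_n$ with $0<n<1$ probe their tail.

Skinner, Ruhman and Nahum [1], in parallel with Li, Chen and Fisher [2], found a transition from volume-law to area-law entanglement as the measurement rate $p$ grows. Reference [1] mapped $S_0$ to a minimal cut in bond percolation, with threshold $1/2$, and located numerically a lower threshold common to the indices $n\ge1$. It left the range $0<n<1$ open.

Is there a line of transitions $p_c(n)$ joining the two thresholds? There would be if the Schmidt weights decayed as a power law with a $p$-dependent exponent. The question matters for computation, because an area law with $n<1$ guarantees a good matrix product approximation [3], while one for $S_1$ does not [4].

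Here we show that no such line runs through the disentangling phase. Once von Neumann correlations decay, the Schmidt tail falls faster than every power, and we find its decay up to constants in the exponent. The mechanism is that about $k$ disjoint cuts fit around a bond. Each gives an approximation of rank $e^{O(k)}$ with error $e^{-k}$. When they are combined, the ranks add and the errors multiply.

The closest earlier results are numerical or concern toy models. Bao, Choi and Altman [5] saw little dependence of the threshold on $n$ between $0.2$ and $5$. Zabalo et al. [6] argued for independence of $n>0$, assuming that the transition coincides with the purification of one ancilla. Napp et al. [7] derived Schmidt values $\exp[-\Theta(\ln^2 i)]$ in a toy model and conjectured this form for area-law monitored dynamics. Theorem 1 proves its averaged-tail version for the Haar circuit. Other many-body dynamics do have index-dependent transitions [8]. The replica-free bounds of McGinley, Ho and Malz [9] address the opposite, highly entangled regime, in shallow two-dimensional circuits.

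## II. Models and setting

### A. Dynamics and results

We take $L$ spins of dimension $q\ge2$ in a product state and apply $t$ brickwork layers of independent Haar gates. After a gate, each of its two spins is measured in the computational basis with probability $p$. The average $\mathbb E$ is over gates, measurement locations and Born outcomes. Logarithms are natural. Constants $C,c>0$ depend only on $q$ and $p$, and may change from line to line.

For Schmidt weights $\lambda_1\ge\lambda_2\ge\cdots$, put $S_n=(1-n)^{-1}\ln\sum_i\lambda_i^n$ and

$$T(D)=\mathbb E\sum_{i>D}\lambda_i,\qquad Z_\beta=\mathbb E\sum_i\lambda_i^{1-\beta}\quad(0<\beta<1).$$

The gates form a square lattice whose axes are the light-cone directions. All rectangles below are aligned with these axes, so a square is a causal diamond.

Feed half of a Bell pair into every input of a $3\ell\times3\ell$ square. Each trajectory leaves a pure state on a ring of $12\ell$ legs. Divide the ring into twelve equal segments, three per side. For a segment $X$, let $F(X)$ be the nine segments other than $X$ and its two neighbours. With $I$ the von Neumann mutual information, define

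$$\mu(\ell)=\max_X\mathbb E\,I(X:F(X)),\qquad \mathcal P=\{p:\liminf_{\ell\to\infty}\mu(\ell)=0\}.$$

We call $\mathcal P$ the *disentangling phase*. No rate of decay is assumed. In particular, $p\in\mathcal P$ whenever the mean von Neumann entropy of a union of segments is a sum of endpoint contributions plus $o(1)$, since those contributions cancel in $I$. The numerical diagnostic of Ref. [6] rests on the same cancellation.

**Theorem 1.** Let $p\in\mathcal P$. For every $L$, $t$, bond of the chain and $D\ge2$,

$$T(D)\le Ce^{-c\ln^2D}.$$

If $p<1$, then also $T(D)\ge ce^{-C\ln^2D}$, provided that $t$ and the distances from the bond to both ends exceed $C\ln D$.

**Theorem 2.** Let $p\in\mathcal P$. For every $L$, $t$, bond and $n>0$,

$$\mathbb E S_n\le C(1+1/n).$$

If $p<1/2$, then also $\mathbb ES_n\ge c/n$ for all sufficiently small $n$, provided that $t$ and the distances to both ends exceed $C/n$.

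A supporting result fixes the range of these theorems.

**Proposition 3.** The set $\mathcal P$ is open in $[0,1]$ and contains $[1/2,1]$. There is an absolute $\mu_*>0$ such that $\mu(\ell)\ge\mu_*$ for every $\ell$ whenever $p\notin\mathcal P$.

Thus $p_c=\inf\{p:(p,1]\subset\mathcal P\}$ is less than $1/2$. At the edge of the phase, correlations already persist at every scale.

| Rate | $S_0$ (Ref. [1]) | $S_n$, fixed $n>0$ | $S_n$ in large systems, $n\to0$ |
|---|---|---|---|
| $p_c<p<1/2$ | volume law | area law | $\Theta(1/n)$ |
| $p>1/2$ | area law | area law | bounded |

### B. Elementary bounds

The inequality $\lambda_i\le1/i$ gives the first bound below. Jensen's inequality on dyadic blocks of indices gives the second:

$$T(D)\le D^{-\beta}Z_\beta,\qquad Z_\beta\le D^\beta+\sum_{s\ge0}(2^{s+1}D)^\beta\,T(2^sD)^{1-\beta}.\tag{1}$$

For disjoint subsystems, projecting on both leading Schmidt subspaces gives

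$$T_{AA'}(DD')\le T_A(D)+T_{A'}(D').\tag{2}$$

Let $d(X:Y)=\|\rho_{XY}-\rho_X\otimes\rho_Y\|_1$. For a pure state on $XBY$, the spectra of $\rho_B$ and $\rho_{XY}$ agree, and $\rho_Y$ majorizes $\rho_X\otimes\rho_Y$. Hence

$$T_Y(D)\le T_B(D)+\mathbb E\,d(X:Y).\tag{3}$$

Finally, let $\Delta$ be the trace-norm distance from $\rho_{XY}$ to the nearest product operator, not necessarily positive. Then

$$\Delta\le d\le6\Delta.\tag{4}$$

Indeed, write $\rho=\alpha\otimes\alpha'+E$ with $\|E\|_1=\Delta\le1$. Partial traces give $(\rho_X-E_X)\otimes(\rho_Y-E_Y)=(1-\operatorname{Tr}E)(\rho-E)$. The two sides are within $3\Delta$ of $\rho_X\otimes\rho_Y$ and of $\rho$, respectively.

### C. The circuit as a network of independent tensors

We treat the circuit as a random tensor network [10]. Give each gate the tensor $q^{-1}(\Pi\otimes\Pi')U$. Here $\Pi=1$ on an unmeasured output, and $\Pi=\sqrt q\,|m\rangle\langle m|$ on a measured one. Let $\mathbb E_0$ be the average in which the outcomes $m$ are independent and *uniform*. Initial spins are unit vectors with one leg.

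For a set $R$ of tensors, let $\psi_R$ be their contraction, with a factor $\sqrt q$ for each internal edge. We define

$$\mathbb Ef=\mathbb E_0\big[\|\psi_R\|^2f(\psi_R/\|\psi_R\|)\big].$$

For the whole circuit or a rectangle, this is exactly the Born average.

Split $R$ into pieces $R_i$. For each edge $e$ between different pieces, put $M_e=\sqrt q\sum_j\langle jj|(V_e\otimes1)$, with independent Haar unitaries $V_e$, and let $M=\bigotimes_eM_e$. Each $V_e$ can be absorbed into the gate at the later end of $e$. So $\psi_R$ has the law of $M\bigotimes_i\psi_{R_i}$, with all factors independent under $\mathbb E_0$.

Since $\mathbb E_0M^\dagger M=1$, any fixed vector $\chi$ and operator $O$ satisfy

$$\mathbb E_0\|M\chi\|^2=\|\chi\|^2,\qquad \mathbb E_0\|MOM^\dagger\|_1\le\|O\|_1.\tag{5}$$

The second relation follows from the first by a singular value decomposition and Cauchy–Schwarz. In particular, $\mathbb E_0\|\psi_R\|^2=1$.

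Attaching tensors to one side of a bipartition leaves the mean reduced state of the other side unchanged. By concavity, it cannot increase $T$ or $Z_\beta$. By (4) and (5), any number of attachments to the two sides increases $\mathbb E\,d$ by at most a factor of 6. We call these two facts *monotonicity*.

## III. Flow to the disentangling phase

We first show that weak correlations at one scale become much weaker at larger scales. Put $\delta(\ell)=\max_X\mathbb E\,d(X:F(X))$. We need two lemmas, proved in Appendix A. The first adapts the local recovery argument for quantum codes [11].

**Lemma 4 (joining segments).** Consider a pure state on $X_0\cdots X_{m+1}Y$ with $m$ odd. Let $\eta_i$ be the value of $d$ between $X_i$ and everything outside $X_{i-1}X_iX_{i+1}$. Then

$$d(X_1\cdots X_m:Y)\le24\sum_{i=1}^m\sqrt{\eta_i}.$$

**Lemma 5 (layers in series).** Take 32 disjoint regions, each with inner and outer legs. Join the outer legs of each to the inner legs of the next, and trace out all legs that are neither inner nor outer. If each region has $\mathbb E\,d(\text{inner}:\text{outer})\le\eta$, their union has $\mathbb E\,d(\text{inner}:\text{outer})\le C\eta^4$, with $C$ absolute.

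Measure lengths in units of $\ell$, and consider the square $[0,297]^2$. Orientation plays no role, so a segment $X$ of its ring may be taken to be $[99,198]\times\{0\}$ or $[0,99]\times\{0\}$. In these two cases define, for $0\le j\le32$,

$$R_j=[99-3j,198+3j]\times[0,2+3j]\quad\text{or}\quad R_j=[0,99+3j]\times[0,2+3j].$$

The 32 frames $R_j\setminus R_{j-1}$ surround $X$ and end on its two neighbours.

The outer boundary of each frame consists of an odd number of unit segments, fewer than 500. Each such segment and its two neighbours are consecutive ring segments of a $3\times3$ square inside the frame. The rest of the frame attaches only to that square's other nine segments. Monotonicity therefore gives $\mathbb E\eta_i\le6\delta(\ell)$.

By Lemma 4, every frame has $\mathbb E\,d(\text{inner}:\text{outer})\le C\sqrt{\delta(\ell)}$. Apply Lemma 5, then attach $R_0$ and the exterior of $R_{32}$. This yields

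$$\delta(99\ell)\le C_*\,\delta(\ell)^2,\tag{6}$$

with an absolute $C_*\ge1$. If $\delta(\ell_0)<1/(2C_*)$, then

$$\delta(99^j\ell_0)\le2^{-2^j}.\tag{7}$$

Pinsker's inequality gives $\delta\le\sqrt{2\mu}$. Conversely, (7) and Fannes' continuity bound give $\mu(99^j\ell_0)\to0$. So $p\in\mathcal P$ exactly when $\delta(\ell_0)<1/(2C_*)$ for some $\ell_0$. Each $\delta(\ell_0)$ is continuous in $p$. This proves Proposition 3, apart from the inclusion $[1/2,1]\subset\mathcal P$, which is proved in Sec. V.

We will use the flow in the following form. Let $J$ be a run of consecutive legs on one side of a rectangle of depth at least $w$. Let $X$ be $J$ with $w$ legs removed from each end. For $p\in\mathcal P$,

$$\mathbb E\,d(X:J^c)\le C|J|\,e^{-w^{1/7}}.\tag{8}$$

To see this, take the largest $\ell=99^j\ell_0\le w/3$. Cover $X$ by the least possible odd number of segments of length $\ell$, starting at one end. These segments and their neighbours lie in $J$. Apply Lemma 4, monotonicity and (7), noting that $\ln2/\ln99>1/7$. Small $w$ is absorbed into $C$.

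## IV. The entanglement spectrum

Throughout this section $p\in\mathcal P$. Write $Z_\beta(b,w)$ for the value of $Z_\beta$ between a side of length $b$ of a $b\times w$ rectangle and its other three sides, maximized over orientations. Independence and monotonicity give

$$Z_\beta(b+b',w)\le Z_\beta(b,w)\,Z_\beta(b',w).\tag{9}$$

### A. Disjoint cuts multiply their errors

A *cut* for a set $A$ of external legs is a dual-lattice path separating $A$ from the other external legs. It may cross external legs. A *guard* is a rectangle on the far side of the cut from $A$, with one full side along the cut. A crossed edge that is not on such a side is *bare*.

**Lemma 6.** Let $\Gamma_1,\dots,\Gamma_m$ be cuts for $A$, each with at most $g$ bare edges. Suppose that all guards are disjoint, and that for $j\ne i$ the guards of $\Gamma_j$ all lie on a single side of $\Gamma_i$. Let $Z^{(i)}$ be the product of $Z_\beta$ over the guards of $\Gamma_i$. Then

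$$T_A(mq^gD)\le\prod_{i=1}^m\big(Z^{(i)}D^{-\beta}\big).$$

*Proof.* Let $\Phi_i$ be the tensor product of the guards of $\Gamma_i$. Divide its legs into those on the sides along $\Gamma_i$ and the rest. By (1), $\Phi_i=\chi_i+E_i$, where $\chi_i$ has Schmidt rank at most $D$ and $\mathbb E_0\|E_i\|^2\le Z^{(i)}D^{-\beta}$. Now

$$\bigotimes_i\Phi_i=\sum_iE_1\otimes\cdots\otimes E_{i-1}\otimes\chi_i\otimes\Phi_{i+1}\otimes\cdots\otimes\Phi_m+\bigotimes_iE_i.$$

Contract this identity with the rest of the network. In the $i$th term, only $\chi_i$ and the bare edges connect the two sides of $\Gamma_i$. That term therefore has rank at most $q^gD$. By (5) and independence, the last term has mean squared norm $\prod_i\mathbb E_0\|E_i\|^2$. ∎

This is an averaged network version of Ky Fan's inequality for singular values of products [12]. Equation (5) is what keeps it free of dimension factors.

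### B. Long strips

Put $\kappa=\ln2/(6\ln q)$. We claim that, for all large $v$,

$$Z_{\kappa/v}(b,v)\le3\qquad(b\le v^{67}).\tag{10}$$

Let $D=q^{2v}$. In (3), take $B$ to be the $v$ legs at each end of the side. Equation (8) then gives $T(D)\le\epsilon:=Cv^{67}e^{-v^{1/7}}$ for all these rectangles. For $0<\alpha<1$, Hölder's inequality on the indices $i>D$ gives

$$Z_{(1-\alpha)\beta}\le D^{\beta}+\epsilon^\alpha Z_\beta^{1-\alpha}.\tag{11}$$

Set $N=\lceil\log_2v^{67}\rceil$, $\alpha=1/(N+1)$ and $\beta_i=(1-\alpha)^i\ln2/\ln D$. For large $v$ we have $9\epsilon^\alpha\le1$.

We show by induction that $Z_{\beta_i}(b,v)\le3$ for $b\le\min(2^i,v^{67})$. This holds for $i=0$, since a single leg has $Z_{\beta_0}\le2$. Doubling the length gives a bound of 9 by (9), and (11) brings this back to $2+1$. Since $\beta_N\ge\kappa/v$ and $Z_\beta$ increases with $\beta$, (10) follows.

The exponent in (10) shrinks with the width. Lemma 6 repairs this. Take $w$ large and $b\le w^{33}$, and put $v=\lfloor\sqrt w\rfloor$. Stack $m=\lfloor w/v\rfloor\ge v$ strips of width $v$ inside the $b\times w$ rectangle. Each strip guards a cut with at most $2w$ bare edges, which are external legs on the two ends of the rectangle. Hence

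$$T(mq^{2w}D)\le(3D^{-\kappa/v})^m\le3^mD^{-\kappa}.$$

From now on fix $\beta=\kappa/2$. The series in (1) converges, and gives $Z_\beta(b,w)\le e^{Cw}$. By (9), for all $b$ and $w$,

$$\ln Z_\beta(b,w)\le C\,(w+b\,w^{-32}).\tag{12}$$

Bounded $w$ is covered by the trivial estimate $Z_\beta\le q^b$.

### C. Nested staircases

We next show that one side $A$ of an $r\times r$ square satisfies

$$T_A(e^{Ck})\le e^{-k^2}\qquad(r\le k^{16}).\tag{13}$$

For $r<6k$ the rank bound $q^r$ suffices. Otherwise, put $A$ on the $x$ axis and call the other coordinate depth. Let $S$ be the largest integer with $2^S\le\sqrt k$ and $6k2^S\le r$.

For $1\le i\le k+1$, define $x_{i,-1}=0$, $x_{i,s}=(3k-i)2^s$ for $0\le s<S$, and $x_{i,S}=r/2$. The cut $\Gamma_i$ runs at depth $i2^s$ between $x_{i,s-1}$ and $x_{i,s}$, with vertical steps between levels. It is mirrored about $x=r/2$, and returns to the ends of $A$ along the sides of the square.

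For $i\le k$, place guards as follows.

- Each horizontal stretch at level $s$ gets a guard of width $2^s$ on its deep side. The middle stretch counts as one piece.
- The vertical step at $x_{i,s}$ gets the guard $[x_{i,s}-2^s,x_{i,s}]\times[(i+1)2^s,i2^{s+1}]$, which is empty when $i=1$. The same is done in the mirror image.

Because $x_{i+1,s}=x_{i,s}-2^s$, these guards are disjoint and lie between $\Gamma_i$ and $\Gamma_{i+1}$. Each cut has at most $2k+2\cdot2^S\le4k$ bare edges.

A guard at level $s$ has length at most $3k2^s$, except for the middle one. By the choice of $S$, the middle guard has length at most $12k2^S$ or at most $2^{32(S+1)}$. Equation (12) gives

$$\ln Z^{(i)}\le C\sum_{s\le S}\big(2^s+k2^{-31s}\big)+C\le C_1k.$$

Lemma 6 with $m=k$ and $D=e^{(C_1+1)k/\beta}$ proves (13).

### D. Arbitrary system size

Let $A$ be a side of an $N\times N$ square, with $N>k^{16}$ and $k\ge3$. Put $r=k^{15}$. Starting from both ends, divide $A$ into pieces of lengths $r,2r,\dots,2^gr$ and one central piece. Choose $g$ maximal such that the central piece has length at least $2^gr$. It then has length at most $6\cdot2^gr$.

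Call the pieces $X_0,\dots,X_{m+1}$, so that $m$ is odd. Equation (8), with $w=\lfloor|X_i|/6\rfloor$, bounds each $\mathbb E\eta_i$. Lemma 4 then gives

$$\mathbb E\,d(X_1\cdots X_m:A^c)\le C\sum_{j\ge0}(2^jr)^{1/2}e^{-c(2^jr)^{1/7}}\le Ce^{-k^2}.$$

By monotonicity, (13) applies to both end pieces. Equations (2) and (3) with $B=X_0X_{m+1}$ now yield

$$T_A(e^{Ck})\le Ce^{-k^2}.\tag{14}$$

Together with (13), this holds for every $N$.

Now return to the chain. Layers after the last gate on the chosen bond act locally and can be dropped by monotonicity. Take the largest diamond inside the circuit that has this gate as its top corner. It reaches an end of the chain or the earliest gate on the bond.

In either case the rest of the network splits into two unconnected parts, one for each half of the chain. One part attaches to a single side or to two adjacent sides of the diamond, and the other part attaches to the remaining sides. Monotonicity, (2) and (14) give $T(e^{Ck})\le Ce^{-k^2}$. This is the upper bound of Theorem 1.

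Inserting it into (1), with $D=1$, gives for $n\le1/2$

$$\mathbb E\sum_i\lambda_i^n\le1+C\sum_{s\ge0}2^se^{-cns^2}\le e^{C/n}.$$

Jensen's inequality, and the fact that $S_n$ does not increase with $n$, give the upper bound of Theorem 2.

### E. The matching lower bound

With probability at least $(1-p)^{Ck^2}$, the last $k$ layers contain no measurement within $3k$ sites of the bond. Within those layers, the backward light cone of the bond is then disjoint from the past of every measurement. Its gates act on a state that is independent of them, and the gates left over do not cross the bond.

A Haar gate replaces the mean purity at its bond by $q/(q^2+1)$ times the sum of the purities at the two adjacent bonds [13]. On this event the mean purity is therefore at most $[2q/(q^2+1)]^{k-1}$.

Since $\sum_{i\le D}\lambda_i\le(D\sum_i\lambda_i^2)^{1/2}$, taking $k=\lceil C\ln D\rceil$ makes the conditional mean tail at least $1/2$. This completes Theorem 1.

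## V. Relation to classical percolation

### A. The phase contains the percolation threshold

Call an edge *weak* if the gate at one of its ends is within operator norm $\theta<1$ of the identity or the swap, and this permutation connects the edge to a measured one. The next lemma is in the spirit of essential enhancements [14], but it also controls how many enhancements are used. It is proved in Appendix B.

**Lemma 7.** Let $p\ge1/2$, and fix an aspect ratio and $\eta>0$. There is a $K$ with the following property for every $\theta$. With probability at least $1-\eta$, a sufficiently large rectangle has a lengthwise dual crossing that meets only measured edges and at most $K$ weak edges.

Surround a segment $X$ of the $3\ell\times3\ell$ square by four overlapping rectangles of the infinite lattice, at distances between $\ell/4$ and $3\ell/4$. With probability at least $1-4\eta$, their crossings form a dual circuit separating $X$ from $F(X)$.

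Inside the square, replace the at most $4K$ gates responsible for weak edges by exact permutations. Every wire crossing the circuit is now broken by a measurement, or leads directly to an external leg outside $X\cup F(X)$. So $X$ and $F(X)$ are exactly uncorrelated for every outcome.

The choice of gates does not depend on the outcomes. The replacement therefore changes the output vector, including the measurement record, by at most $4K\theta$ in norm. By (4),

$$\limsup_{\ell\to\infty}\delta(\ell)\le6(4\eta+8K\theta).$$

Choose $\eta$ small and then $\theta$ small. This gives $[1/2,1]\subset\mathcal P$ and completes Proposition 3.

### B. The divergence at small index

Let $p\in\mathcal P$ with $p<1/2$. Let $R$ be the forward light cone of a gate on the bond, $k$ or $k+1$ layers before the end. Apply $R$ last, and let $\phi$ be the normalized state on which it acts. Monotonicity and the upper bound of Theorem 2 give $\mathbb E[-\ln\lambda_1(\phi)]\le C$.

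We use a standard fact from first-passage percolation [15]. For $p<1/2$, with probability tending to one, every dual path from a given face to distance $k/2$ crosses at least $ck$ unmeasured edges. By Menger's theorem, for large $k$ and with probability at least $1/2$, the region $R$ contains $j=\lfloor ck\rfloor$ edge-disjoint unmeasured paths. They join final legs left of the bond to final legs right of it. Fix such a measurement pattern and put $h=q^j$.

Fix also $\phi$ and the outcomes in $R$. The unnormalized final vector $\psi$ has norm at most one and is linear in each gate of $R$.

Expand the leading Schmidt vectors of $\phi$ on the inputs of $R$. This gives a basis string on those inputs, and unit vectors on the other left and right spins, whose joint overlap with $\phi$ is at least $\lambda_1(\phi)^{1/2}q^{-Ck}$.

Project $\psi$ on these two unit vectors. Project each final leg of $R$ that is not a path end on a basis vector, namely its outcome if it was measured. What remains is an $h\times h$ matrix $H$, which is a compression of the Schmidt matrix of $\psi$. Therefore

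$$\prod_{i\le h}\lambda_i\ge|\det H|^2.\tag{15}$$

To see that $\det H$ can be large, replace each gate by $q^{-1}$ times a tensor with Kronecker deltas along the paths. On its other legs put basis vectors that match the outcomes and the chosen string. These tensors have operator norm at most one. They make $H$ a multiple of the identity, with modulus at least $\lambda_1(\phi)^{1/2}e^{-Ck^2}$.

The maximum principle, applied to the singular values of each gate in turn, shows that unitary gates do at least as well. Hence

$$P_*:=\max_{\text{unitary gates}}|\det H|\ge\big(\lambda_1(\phi)^{1/2}e^{-Ck^2}\big)^h.\tag{16}$$

Typical gates come close to this maximum. In Euler angles the Haar density is bounded [16], and $\det H$ is a trigonometric polynomial of degree at most $h'=Ch$ in each of $O(k^2)$ angles. In one angle, any such nonzero polynomial obeys the Remez-type bound

$$\int_0^{2\pi}|f|^{-1/(4h')}\le C(\max|f|)^{-1/(4h')}.$$

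This follows by factoring $f$ into at most $2h'$ linear factors and using Hölder's inequality, since $\int_0^{2\pi}\big(|e^{ix}-z|/(1+|z|)\big)^{-1/2}dx$ is bounded uniformly in $z$.

Integrate one angle at a time, each time replacing that angle by its value at a global maximizer. The Haar mean of $(P_*/|\det H|)^{1/(4h')}$ is then at most $e^{Ck^2}$. The same bound holds for the Born mean, because there are $e^{O(k^2)}$ outcomes, each of probability at most one.

Jensen's inequality with (15) and (16) now gives, for each such pattern,

$$\mathbb E\,\frac1h\sum_{i\le h}\ln\lambda_i\ge-Ck^2.$$

By the arithmetic–geometric mean inequality, $(1-n)S_n\ge\ln h+(n/h)\sum_{i\le h}\ln\lambda_i$. The other patterns contribute $S_n\ge0$. So $\mathbb ES_n\ge ck-Cnk^2$. Taking $k$ to be a small constant times $1/n$ completes Theorem 2.

## VI. Discussion

### A. Summary

Decay of one von Neumann mutual information forces an area law at every positive Rényi index. For $p_c<p<1/2$ the Schmidt rank is extensive, but its weights fall faster than any power. Percolation appears only as $n\to0$ after the limit of large system size and time. Within $\mathcal P$, the product $n\,\mathbb ES_n$ stays positive for $p<1/2$ and vanishes for $p>1/2$.

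### B. Implications for simulations of quantum systems

Every state has a matrix product approximation of bond dimension $D$ whose squared error is at most twice the sum of its Schmidt tails [3]. By Theorem 1, mean squared error $\epsilon$ is reached with

$$D=\exp\big[O\big(\sqrt{\ln(L/\epsilon)}\big)\big],$$

at every time and for every $p\in\mathcal P$. This is smaller than any power of $L/\epsilon$, and it is the scaling proposed in Ref. [7]. For $p<1$ and large systems, the lower bound shows that the dependence on $\epsilon$ is optimal up to the constant in the exponent.

### C. Outlook

We defined the phase by decaying mutual information, and have not shown that a bound on the half-chain $S_1$ alone implies this decay. Nor have we proved that $\mathcal P$ is an interval or that $p_c>0$. For qubits the numerical threshold is about $0.17$ [6]. The proofs use Haar invariance, so they do not cover the Floquet model of Ref. [1].

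## Appendix A: Joining segments and layers

**Proof of Lemma 4.** Let $B_i=X_{i-1}X_{i+1}$, and let $F_i$ be the complement of $B_iX_i$. By Uhlmann's theorem, an isometry on $B_i$ takes the state to within trace norm $2\sqrt{\eta_i}$ of a product of purifications of $\rho_{X_i}$ and $\rho_{F_i}$.

If $X_i$ is erased, we can apply this isometry, discard the purifier of $X_i$, prepare that purification afresh, and invert the isometry. This channel acts on $B_i$ and restores the full state with error at most $4\sqrt{\eta_i}$.

Now erase the even segments $X_2,\dots,X_{m-1}$, and trace out $X_0$ and $X_{m+1}$. Each odd segment is within $\eta_i$ of being uncorrelated with all the other odd segments and $Y$. Their joint state is therefore within $\sum_{i\text{ odd}}\eta_i$ of a full product.

Restore the even segments one at a time. These channels do not act on $Y$, and their errors add. Hence $\Delta\le4\sum_i\sqrt{\eta_i}$, and (4) finishes the proof. ∎

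**Proof of Lemma 5.** We may assume $\eta\le1$. Let $\sigma_j$ be the unnormalized state on the inner and outer legs of region $j$. Write $\sigma_j=P_j+E_j$, where $P_j$ is the product of its marginals divided by its trace. Then $\mathbb E_0\|P_j\|_1=1$ and $\mathbb E_0\|E_j\|_1\le\eta$.

Write $\star$ for joining regions by $M$. By (5), mean trace norms are submultiplicative under $\star$. For a group of four regions,

$$\sigma_1\star\cdots\star\sigma_4=\sum_{j=1}^4E_1\star\cdots\star E_{j-1}\star P_j\star\sigma_{j+1}\star\cdots\star\sigma_4+E_1\star\cdots\star E_4.$$

The $j$th term is a product $s_j\,a_j\otimes b_j$ with $\|a_j\|_1=\|b_j\|_1=1$, $s_j\ge0$ and $\mathbb E_0s_j\le\eta^{j-1}$. Dropping the last term in each of the eight groups costs $C\eta^4$ in mean trace norm.

What remains is $\sum_{i,j}\Lambda_{ij}\,a_i^{(1)}\otimes b_j^{(8)}$, where

$$\Lambda=\Sigma_1G_1\Sigma_2\cdots G_7\Sigma_8.$$

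Here $\Sigma_g=\operatorname{diag}(s^{(g)}_j)$, and $G_g$ has the scalar entries $b_i^{(g)}\star a_j^{(g+1)}$. Given the groups, the matrices $G_g$ are independent, and each entry has mean modulus at most one.

By Cauchy–Schwarz, a $2\times2$ minor of $G_g$ has conditional mean square-root modulus at most 2. A minor of $\Sigma_g$ has mean square root at most $\sqrt\eta$. The Cauchy–Binet formula and independence give $\mathbb E_0|\text{minor of }\Lambda|^{1/2}\le C\eta^4$.

The second singular value of the $4\times4$ matrix $\Lambda$ is at most $C\max|\text{minor}|^{1/2}$. Replacing $\Lambda$ by its best rank-one approximation thus gives a product operator, at a further mean cost $C\eta^4$. Equation (4) finishes the proof. ∎

## Appendix B: Proof of Lemma 7

We adapt Kesten's argument for counting pivotal bonds [17]. We use the Russo–Seymour–Welsh (RSW) theorem [18]: for $p\ge1/2$, dual crossings of rectangles of fixed shape, and dual circuits in annuli of fixed shape, have probability bounded below uniformly in scale.

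Regard the rectangle as $3r$ columns of faces, to be crossed from top to bottom, and append $r$ extra rows below it. Represent "measured" as the success of at least one of $K$ independent coins on each edge. Give every gate an independent uniform label in $\{1,\dots,K\}$.

**Exploration.** We grow a set $H$ of faces. Initially it consists of the top row and all faces reached from it across measured edges. A leg is *free* if it borders no face of $H$. An interior gate is *active* if it is a corner of $H$ and has a free leg.

At an active gate, two legs separate $H$ from the other faces, and those faces are connected across the free legs. A gate has two inputs and two outputs. So the identity or the swap connects one of the two separating legs to a free leg. Choose such a permutation.

In round $j$, read the $j$th coins of the free legs of every active gate. If they all succeed, ask whether the gate has label $j$ and lies within $\theta$ of the chosen permutation. If it does, add its four faces to $H$. After treating all active gates, add every face reachable across measured edges.

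After round $j$, the following statements hold.

- Every face of $H$ is joined to the top row using at most $j$ weak edges.
- Edges with no end at a corner of $H$ are unread, as are the coins numbered above $j$ on free legs.
- A gate that is still active has never answered yes.

So in the next round the active gates with disjoint legs succeed independently. Each does so with probability at least some $\epsilon(K,\theta)>0$.

**Progress.** Suppose that $H$ has not entered the extra rows. Let $H^+$ be the set of faces that share a corner with $H$. A *contact* is a face of $H^+$ reached from the bottom row across measured edges, with all earlier faces outside $H^+$. Contacts depend only on unread edges with no end at a corner of $H$.

Let $\gamma$ be the left-to-right lattice path bounding the component of the bottom row in the complement of $H^+$. By RSW, a measured dual path in the middle $r$ columns reaches $\gamma$ from below with probability at least $c_0>0$. The constant $c_0$ depends only on the aspect ratio.

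Condition on the leftmost such path $\pi$. The edges to the right of $\pi$, on or below $\gamma$, remain independent. Extend them to the whole plane by independent copies. Any measured dual circuit of radius less than $r/2$ around the end of $\pi$ contains an arc in this region from $\pi$ to a contact.

There are of order $\ln r$ disjoint annuli available, and each contains such a circuit with probability bounded below. For every fixed $m$, with conditional probability $1-o(1)$, we therefore obtain $m$ contacts that are far from each other and from the sides.

A contact $f$ is entered across an edge whose ends are not corners of $H$. Some other corner of $f$ is a corner of $H$. The side of $f$ joining it to the entering edge is free, so this corner is active. If it succeeds, $H$ reaches the bottom row.

These successes are independent of the contacts. Choose $m$ large in terms of $\epsilon$, and then $r$ large. Each round now reaches the bottom with conditional probability at least $c_0/2$. The probability that $H$ has not entered the extra rows after $K$ rounds is at most $(1-c_0/2)^K$. This is less than $\eta$ for a $K$ that does not depend on $\theta$. ∎
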